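\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}

\begin{document}

\title[Boundary of hyperbolicity for arbitrary Jacobian]
{The boundary of hyperbolicity for H\'enon-like families with arbitrary Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the first bifurcation of the horseshoe in $C^2$ H\'enon-like families with any Jacobian, area-preserving families included. The non-wandering set is a hyperbolic horseshoe exactly when the parameter exceeds a value $a^*$. At $a^*$ there is a single orbit of tangency, which is quadratic and unfolds generically. For $a\ge a^*$ all Lyapunov exponents have modulus at least $\log 2$, up to an error that vanishes with the perturbation. For the H\'enon family itself we also obtain a variational formula for $a^*$.
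\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper determines where H\'enon-like families stop being hyperbolic horseshoes, with no assumption of dissipation.

\subsection{H\'enon-like families}
Fix $b\neq0$ and consider a family of $C^2$ diffeomorphisms of the plane
\[
f_a(x,y)=\bigl(1-ax^2+y+\varphi_1(x,y,a),\ bx+\varphi_2(x,y,a)\bigr),\qquad a\in\R .
\]
Put $A=a/(1+|b|)^2$. We call $\{f_a\}$ a \emph{H\'enon-like family of size} $\eta>0$ if
\[
\|\varphi_1\|_{C^2}\le\eta,\qquad \|\varphi_2\|_{C^2}\le\eta\min\{1,|b|\},
\]
the norms being taken in the variables $(x,y,A)$. For fixed $b$ this is just $C^2$ closeness to the H\'enon family. The scaling will allow us to choose $\eta$ independently of $b$. We write $\Omega_a$ for the non-wandering set of $f_a$.

\subsection{The boundary of hyperbolicity}

\subsubsection{Background}
Devaney and Nitecki \cite{DN} showed that the H\'enon map is a hyperbolic horseshoe for large $a$. The problem of continuing this horseshoe down to its first bifurcation has been approached in two ways.

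\subsubsection{Complex methods}
Bedford and Smillie proved that a real H\'enon map of entropy $\log2$ is either hyperbolic or has a quadratic tangency, and that its periodic orbits have exponents larger than $\log 2$ in modulus \cite{BS04}. They described the boundary of the horseshoe locus for small $|b|$ \cite{BS06}. Arai and Ishii \cite{AI} extended this description to every $b$ by a computer-assisted proof; see also \cite{AIT}. These arguments need the map to be polynomial.

\subsubsection{Real methods}
Cao, Luzzatto and Rios \cite{CLR} treated $C^2$ H\'enon-like families with $|b|$ sufficiently small. They proved uniform hyperbolicity above a parameter $a^*$ of tangency, and a uniform positive bound for the Lyapunov exponents at $a^*$. In the same strongly dissipative setting, Senti and Takahasi \cite{ST} obtained a symbolic coding at $a^*$ and expansion rates close to $\log 2$, and Takahasi \cite{Tak} proved that the tangency is unique. A general notion of critical point for surface diffeomorphisms is developed by Crovisier and Pujals \cite{CP}.

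Our main result needs neither a polynomial map nor a small Jacobian.

\begin{theorem}\label{main}
There exist $\eta_0>0$ and a function $\varepsilon\colon(0,\eta_0]\to(0,1/10)$, with $\varepsilon(\eta)\to0$ as $\eta\to0$, having the following property. For every $b\ne0$ and every H\'enon-like family of size $\eta\le\eta_0$ there is a parameter $a^*$ such that:
\begin{enumerate}
\item $\Omega_a$ is a hyperbolic horseshoe if and only if $a>a^*$.
\item $\Omega_{a^*}$ contains exactly one orbit of tangency. It is homoclinic to a fixed point if $b<0$, and heteroclinic between the two fixed points if $b>0$. The tangency is quadratic and unfolds generically. The dynamics on $\Omega_{a^*}$ is the full two-shift with two orbits identified.
\item For every $a\ge a^*$, the Lyapunov exponents of every ergodic invariant probability measure satisfy
\[
\chi^s\le-\log2+\varepsilon(\eta),\qquad \chi^u\ge\log2-\varepsilon(\eta).
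\]
\end{enumerate}
\end{theorem}

The constant $\log 2$ is optimal. For the H\'enon family $a^*\to2$ as $b\to0$ \cite{BS06}, and the unstable multiplier of one fixed point then tends to $-2$. Item (1) does not exclude hyperbolic sets of other types below $a^*$; such parameters do occur \cite{Ara}.

\subsubsection{Singular perturbations}
We do not treat the case where $b$ is tiny and $\varphi_2$ is much larger than $|b|$, which is mentioned in a remark in \cite{CLR}. The proof given there, like ours, takes $\varphi_2$ small compared with $|b|$, in its estimate for the curvature of folds.

\subsection{Basic definitions and quoted results}\label{quoted}
A \emph{hyperbolic horseshoe} is a uniformly hyperbolic set on which the map is topologically conjugate to the full two-shift. An \emph{orbit of tangency} is an orbit in $\Omega_a$ along which the iterates of some non-zero tangent vector stay bounded in both time directions. Every tangency between stable and unstable manifolds is of this kind. We use the following published results.

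\begin{itemize}
\item[(H)] A compact chain recurrent invariant set is uniformly hyperbolic if no non-zero tangent vector over it has a bounded full orbit \cite{CFS}; see also \cite{Ara}.
\item[(P)] If a compactly supported ergodic measure of a $C^2$ diffeomorphism has no zero exponent, its exponents are limits of exponents of hyperbolic periodic orbits near its support \cite{WS}.
\item[(BS)] For a real H\'enon map of entropy $\log 2$, every point of period $n$ is a saddle whose unstable multiplier exceeds $2^n$ in modulus. The fixed point with positive unstable multiplier is one-sided, and that multiplier exceeds $4$ \cite[Theorems 1 and 3, and the estimate for one-sided points]{BS04}.
\item[(AI)] For each $b\ne0$ there is $a_{\rm tgc}$ such that the H\'enon map is a hyperbolic horseshoe for $a>a_{\rm tgc}$ and has entropy less than $\log2$ for $a<a_{\rm tgc}$ \cite{AI}. In the latter case it has a non-real periodic point in $\mathbb C^2$ \cite[Section 10]{BLS}.
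\end{itemize}
We need (BS) only to obtain the value $\log 2$ in item (3), and (AI) only for the ``only if'' part of item (1). The rest of the proof uses neither complex analysis nor a computer.

\subsection{A formula for the H\'enon family}
The method also expresses the bifurcation parameter as a minimum. Every test sequence in the following formula certifies an interval of horseshoes.

\begin{theorem}\label{formula}
For the H\'enon family and every $b\neq 0$,
\[
a^*=\min_\omega\ \frac{-1}{\sum_k\omega_k}\sum_{k\in\Z}\frac{(\omega_{k-1}-b\,\omega_{k+1})^2}{4\omega_k},
\]
where $\omega\in\ell^1(\Z)$ ranges over the sequences with $\omega_0=1$, $\omega_k<0$ for $k\neq0$, and $\sum_k\omega_k>0$.
\end{theorem}

\subsection{Overview of the paper}
The idea is already visible in dimension one. Every bounded orbit of $z_{n+1}=A-z_n^2$ satisfies
\[
z_0^2=\tfrac23(A-2)+\tfrac14(z_1-2)^2+\sum_{k\ge2}4^{-k}(z_k+2)^2 .
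\]
For $A\ge2$ the square root of the right-hand side is a contraction in the supremum norm, because the weights add up to less than $1$. We show that such an identity holds for every Jacobian and survives $C^2$ perturbation. Constructing orbits by a contraction on sequences is the anti-integrable method \cite{AA,SM}, and the weights are the decaying solution of the adjoint variational equation, as in Melnikov theory \cite{Pal}. The new step is to average the equations with these weights before taking the square root. This keeps the contraction uniform all the way to the tangency.

Section \ref{sec:nw} constructs $a^*$ and the weights. Section \ref{sec:id} proves the identity and codes the orbits. Section \ref{sec:hyp} treats $a\ge a^*$, and Section \ref{sec:below} treats $a<a^*$.

The letters $C$ and $c$, and the constants implicit in $O(\cdot)$, are positive absolute constants that may change from line to line. We always assume $\eta$ smaller than a suitable absolute constant.

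\section{The non-wandering set}\label{sec:nw}

We first localize $\Omega_a$ and dispose of large parameters. We then rewrite orbits as solutions of a scalar recursion and define $a^*$.

\subsection{Localization}
Put
\[
\alpha=\frac1{1+|b|},\qquad \beta=\frac{-b}{1+|b|},\qquad \iota=\operatorname{sign}\beta ,
\]
so that $\alpha+|\beta|=1$. For $a\ne0$, in the coordinates $X=Ax/\alpha$, $Y=Ay$, an orbit satisfies
\begin{equation}\label{XY}
\begin{aligned}
\alpha X_{n+1}&=A-X_n^2+Y_n+A\varphi_1(\alpha X_n/A,Y_n/A),\\
Y_{n+1}&=-\beta X_n+A\varphi_2(\alpha X_n/A,Y_n/A).
\end{aligned}
\end{equation}
In particular
\begin{equation}\label{X}
X_n^2+\alpha X_{n+1}+\beta X_{n-1}=A(1+e_n),\qquad |e_n|\le2\eta .
\end{equation}
Let $R\ge 1$ solve $R^2-R=|A|(1+2\eta)$, and let $\K$ be the set of points with bounded orbit.

\begin{lemma}\label{loc}
For $a\neq0$ the set $\K$ is compact, $|X|\le R$ on $\K$, and $\Omega_a\subset\K$.
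\end{lemma}

\begin{proof}
If $|X_n|>R$, then \eqref{X} gives
\[
\max\{|X_{n-1}|,|X_{n+1}|\}-R\ge X_n^2-R^2\ge2(|X_n|-R).
\]
The excess over $R$ therefore doubles at a neighbouring index, and keeps doubling in that direction. The same holds for nearby orbits, so the point is wandering and its orbit is unbounded.
\end{proof}

For large parameters we use the classical argument.

\begin{lemma}\label{large}
If $A\ge4$, then $f_a|\K$ is conjugate to the full two-shift, and no non-zero tangent vector over $\K$ satisfies $\|Df_a^nv\|=O(2^{|n|})$ for $n\in\Z$.
\end{lemma}

\begin{proof}
The second line of \eqref{XY} determines a bounded sequence $Y$ from a bounded sequence $X$. This dependence has Lipschitz constant $2|\beta|+O(\eta)$ in the norm $\sup_n2^{-|n|}|\cdot|$. Given signs $s_n$, write the first line as
\[
X_n=s_n\sqrt{A-\alpha X_{n+1}+Y_n+A\varphi_1}.
\]
On $\{\sup|X_n|\le R\}$ the radicand lies between $A(1-2\eta)-R\ge1.4$ and $R^2$. So the right-hand side maps this set to itself, with Lipschitz constant $(2+O(\eta))/(2\sqrt{1.4})<1$ in the same norm. Its fixed point depends continuously and injectively on $(s_n)$, which gives the conjugacy. The same estimate, applied to the linearized equations, gives the second assertion.
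\end{proof}

\subsection{Orbits as sequences}

\begin{lemma}\label{normal}
Let $0<|A|\le4$. After a change of coordinates, the bounded orbits of $f_a$ are the sequences $(z_{n-1},z_n)$, where $z\in\ell^\infty(\Z)$ solves
\begin{equation}\label{E}
E_n(z,A):=z_n^2+\alpha z_{n+1}+\beta z_{n-1}-A+\psi(\beta z_{n-1},z_n,\alpha z_{n+1},A)=0 .
\end{equation}
Here $\|\psi(\cdot,A)\|_{C^1(\R^3)}\le C\eta$ and $\|\psi\|_{C^2(\R^3\times[1,4])}\le C\eta$. Every bounded solution satisfies $\|z\|_\infty\le3$.
\end{lemma}

\begin{proof}
Put $z_n=-Y_{n+1}/\beta=X_n-(A/\beta)\varphi_2(\alpha X_n/A,Y_n/A)$. Since $2|\beta|\ge\min\{1,|b|\}$, we can invert this relation:
\[
Y_n=-\beta z_{n-1},\qquad X_n=z_n+\xi(\alpha z_n,Y_n),
\]
where $\xi$ is $O(\eta)$ on bounded sets, in the norms of the statement. Substituting in \eqref{XY} gives \eqref{E} with
\[
\psi(u,z,v)=\alpha\xi(v,-\beta z)+2z\xi_0+\xi_0^2-A\varphi_1\bigl(\alpha(z+\xi_0)/A,-u/A\bigr),\qquad \xi_0=\xi(\alpha z,-u).
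\]
Multiply $\psi$ by a fixed cut-off function equal to $1$ on $[-4,4]^3$. Bounded solutions satisfy $\|z\|_\infty\le3$ before this change by Lemma \ref{loc}, and after it because $\|z\|_\infty^2\le4+\|z\|_\infty+C\eta$. So they are unaffected.
\end{proof}

Tangent vectors along a solution $z$ correspond to solutions of $Lv=0$, where
\[
(Lv)_n=\beta_nv_{n-1}+d_nv_n+\alpha_nv_{n+1},
\]
with $\alpha_n=\alpha(1+O(\eta))$, $\beta_n=\beta(1+O(\eta))$ and $d_n=2z_n+O(\eta)$.

The substitution $z_n\mapsto\iota z_{-n}$ preserves the form of \eqref{E} and replaces $(\alpha,\beta)$ by $(|\beta|,\iota\alpha)$. We may therefore assume $\alpha\ge1/2$ whenever this is convenient.

\subsection{The parameter $a^*$}
Define signs $s^*_k$, for $k\ne0$, by
\[
s^*_1=+,\qquad s^*_k=-\quad(k\ge2),\qquad s^*_{-k}=\iota s^*_k\quad(k\ge1).
\]
We call the positive indices the \emph{right side} and the negative indices the \emph{left side}. We put $(p,r)=(\alpha,|\beta|)$ on the right and $(p,r)=(|\beta|,\alpha)$ on the left.

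\begin{proposition}\label{crit}
There are $A^*\in[9/8,5/2]$, a bounded solution $\zeta$ of $E(\zeta,A^*)=0$, and numbers $\kappa_k>0$ with $\kappa_0=1$, such that the following hold.
\begin{enumerate}
\item For $k\ne0$, $\zeta_k$ has sign $s_k^*$ and $|\zeta_k|\ge|\zeta_0|+c_1$, where $c_1>0$ is absolute.
\item The sequence $\omega_0=1$, $\omega_k=-\kappa_k$ $(k\neq0)$ solves the adjoint equation along $\zeta$:
\begin{equation}\label{adj}
\alpha_{k-1}\omega_{k-1}+d_k\omega_k+\beta_{k+1}\omega_{k+1}=0,\qquad k\in\Z .
\end{equation}
\item On each side, the ratios $\rho_k=\kappa_{\pm k}/\kappa_{\pm(k-1)}$, $k\ge1$, satisfy
\[
p/6\le\rho_k\le\min\{1/2,Cp\},\qquad \rho_1\le0.49\,p,\qquad r\rho_k^2\le0.9\,p\quad(k\ge3).
\]
\end{enumerate}
\end{proposition}

We set $a^*=(1+|b|)^2A^*$. By (3),
\[
\theta:=\sum_{k\ne0}\kappa_k\le0.98 .
\]

\begin{proof}
Write $t=\zeta_0$ and, on each side, $m_k=s^*_{\pm k}\zeta_{\pm k}$ for $k\ge1$. Put $m_0=\iota t$ on the right and $m_0=t$ on the left. When both sides occur in one formula, a prime marks the left side. Equations \eqref{E} and \eqref{adj} become
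\begin{gather*}
m_1^2=A+pm_2-rm_0,\qquad m_2^2=A+pm_3-\iota rm_1,\\
m_k^2=A+pm_{k+1}+\iota rm_{k-1}\quad(k\ge3),\\
\rho_1=\frac{p}{2m_1+\iota r\rho_2},\qquad \rho_k=\frac p{2m_k-\iota r\rho_{k+1}}\quad(k\ge2),\\
A=t^2+\alpha m_1+|\beta|m_1',\qquad 2t=\alpha\rho_1'+\beta\rho_1 .
\end{gather*}
These hold up to error terms: factors $1+O(\eta)$ in the numerators, and additive terms $O(\eta)$ elsewhere.

\subsubsection*{A truncated system}
Let $\mu=pr=\alpha|\beta|\le1/4$. Put $A_0=9/8$ if $\iota=1$, and $A_0=1.8-1.6\mu$ if $\iota=-1$. Consider the compact convex product set given by
\[
A\in[A_0,3],\quad |t|\le\tfrac14,\quad m_1\in[1,3],\quad m_k\in[p,3]\ (k\ge2),\quad\rho_k\in[0,\tfrac12].
\]
The exact equations, error terms included, define a continuous map of this set to itself after the following truncations. The right-hand sides for $A$, $t$ and $m_k^2$ are truncated to their allowed ranges. Each denominator is replaced by twice its numerator whenever it is smaller than that. By the Schauder--Tychonoff theorem the map has a fixed point. We show that no truncation is active there.

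From now on we omit the error terms. Every conclusion is reached in a fixed number of steps and holds with a margin independent of $p$ and $k$, so it persists for small $\eta$.

\subsubsection*{Bounds common to both cases}
The supremum $\bar m$ of all the $m_k$, $k\ge1$, satisfies $\bar m^2\le A+\bar m$. Hence $\bar m\le\min\{2.31,2A\}$, the upper truncations of $m_k$ and $A$ are inactive, and $A<5/2$.

If $\iota=1$, then $\rho_1\le p/2$ on both sides, so $0\le t\le\mu/2$. If $\iota=-1$, then $\rho_1\le2p/3$, so $|t|\le\mu/3$. In both cases $t$ is not truncated.

\subsubsection*{The case $\iota=1$}
The right-hand side for $m_1^2$ is at least $A+p^2-p/2\ge17/16$. For $k\ge3$, that for $m_k^2$ is at least $9/8$. So $m_1\ge1.03$ and $m_k\ge1.06$ for $k\ge3$. Next,
\[
r^2m_1^2\le(1-p)^2(1+2p)A\le A,
\]
so the right-hand side for $m_2^2$ is at least $A-\sqrt A+p\ge p+0.06$. Thus no $m_k$ is truncated.

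The denominator of $\rho_1$ is at least $2.06$. For $k\ge3$ that of $\rho_k$ is at least $2.12-r/2\ge\max\{1.6,2p+0.1\}$. In particular $\rho_3\le p$. Since $\sqrt p\ge p+pr/2$, the denominator of $\rho_2$ is at least $2\sqrt{p+0.06}-pr\ge2p+0.05$. Thus no $\rho_k$ is truncated.

Suppose finally that $A=A_0$. The function $G(p)=(A_0+p^2)^{1/2}$ is convex and increasing, and $m_1\ge G(p)-rt/2$. By Jensen's inequality, the right-hand side for $A$ is at least
\[
t^2-t/4+G(\alpha^2+\beta^2)\ge G(1/2)-1/64>1.15>A_0 .
\]
So $A$ is not truncated.

\subsubsection*{The case $\iota=-1$}
Here $r|t|\le pr^2/3\le4/81$ and $A_0+p^2=1.8-1.6p+2.6p^2>1.553$. So the right-hand side for $m_1^2$ exceeds $1.5$, and $m_1\ge1.22$. The right-hand side for $m_2^2$ is then at least
\[
A_0+p^2+1.22r=3.02-2.82p+2.6p^2>2.25,
\]
and $m_2\ge3/2$.

To treat $k\ge3$, put $M=\sup_{k\ge2}m_k$ and $M_1=\sup_{k\ge1,\,k\ne2}m_k$ on the given side. Then
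\[
M_1^2\le A+pM+pr^2/3,\qquad M^2\le A+M_1 .
\]
Let $B=\max\{A,rM\}$. The first inequality gives $(rM_1)^2\le rB+p/3\le B$. The second then gives
\[
(rM)^2\le r^2B+r\sqrt B\le B^2\,\frac{r^2+r/\sqrt{A_0}}{A_0}.
\]
By convexity in $\mu\in[0,1/4]$ we have $1/\sqrt{A_0}\le0.746+0.4\mu$. Therefore
\[
r^2+r/\sqrt{A_0}+1.6\mu\le2.746r-r^2\le1.746,
\]
that is, $r^2+r/\sqrt{A_0}\le A_0-0.054$. It follows that $rM\le0.985B$. Hence $B=A$ and $A-rM\ge0.021$. For $k\ge3$, the right-hand side for $m_k^2$ is thus at least $p^2+0.02$, and no $m_k$ is truncated.

For $k\ge2$ the denominator of $\rho_k$ is at least $2m_k\ge2p+c$. As $\rho_2\le p/3$, that of $\rho_1$ exceeds $2.3$. Thus no $\rho_k$ is truncated.

Suppose finally that $A=A_0$. By concavity of the square root,
\[
m_1\ge\sqrt{A_0+1.5p}-\tfrac12r|t|\ge r\sqrt{A_0}+p\sqrt{A_0+1.5}-\tfrac12r|t| .
\]
We have $\sqrt{A_0+1.5}\ge1.816-0.46\mu$, and $\sqrt{A_0+1.5}-\sqrt{A_0}\le0.525$, and $t^2-\mu|t|\ge-\mu/16$. So the right-hand side for $A$ is at least
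\[
1.816-0.46\mu-1.05\mu-\mu/16\ge A_0+0.016 ,
\]
and $A$ is not truncated.

\subsubsection*{Conclusion}
The fixed point solves the original equations, which gives (2). Item (1) follows from $|t|\le p/2$ and $m_k\ge p+c$. All denominators lie between $2p+c$ and $5.2$, and that of $\rho_1$ is at least $2.06$. For $k\ge3$, the quantity $r\rho_k^2/p$ is at most $pr/1.6^2$ if $\iota=1$, and at most $pr/(4p^2+0.08)\le0.8$ if $\iota=-1$. This gives (3).
\end{proof}

\section{A quadratic identity and the coding}\label{sec:id}

Throughout this section $1\le A\le4$. We average the equations \eqref{E} with the weights $\omega_k$ and solve the averaged equation by contraction.

\subsection{The identity}
Put $\delta=(1-\theta)(A-A^*)$ and
\[
|w|_\kappa^2=\sum_{k\ne0}\kappa_kw_k^2,\qquad \|w\|_\kappa^2=w_0^2+|w|_\kappa^2,\qquad \Phi(w)=\sum_k\omega_kE_k(\zeta+w,A).
\]
Let $\sigma$ be the shift. For a sequence $z$, write $w^{(n)}=\sigma^nz-\zeta$. The operator $(\mathcal Wv)_n=\sum_k\omega_kv_{n+k}$ is invertible on $\ell^\infty$, with $\|\mathcal W^{-1}\|\le1/(1-\theta)$. Therefore
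\begin{equation}\label{equiv}
E(z,A)=0\iff\Phi(w^{(n)})=0\ \text{ for all }n .
\end{equation}

\begin{lemma}\label{identity}
For $w\in\ell^\infty$ we have $\Phi(w)=w_0^2-|w|_\kappa^2-\delta+\Psi(w)$, where
\begin{gather*}
|\Psi(w)|\le C\eta(\|w\|_\kappa^2+|\delta|),\qquad |D\Psi(w)v|\le C\eta(\|w\|_\kappa+|\delta|)\|v\|_\kappa,\\
|D^2\Psi(w)(v,v)|\le C\eta\|v\|_\kappa^2 .
\end{gather*}
\end{lemma}

\begin{proof}
Let $L^*$ denote the operator $L$ along $\zeta$ at $A^*$, and put $\langle w\rangle_k=|\beta w_{k-1}|+|w_k|+|\alpha w_{k+1}|$. By Taylor's formula,
\begin{equation}\label{taylor}
E_k(\zeta+w,A)=(L^*w)_k+w_k^2-(A-A^*)+\mathcal R_k(w),
\end{equation}
where
\begin{gather*}
|\mathcal R_k|\le C\eta(\langle w\rangle_k^2+|\delta|),\qquad |D\mathcal R_kv|\le C\eta(\langle w\rangle_k+|\delta|)\langle v\rangle_k,\\
|D^2\mathcal R_k(v,v)|\le C\eta\langle v\rangle_k^2 .
\end{gather*}
Multiply by $\omega_k$ and sum. The linear terms cancel by \eqref{adj}. Proposition \ref{crit}(3) gives
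\begin{equation}\label{neigh}
|\beta|\kappa_k\le6\kappa_{k-1},\qquad\alpha\kappa_k\le6\kappa_{k+1}\qquad(k\in\Z).
\end{equation}
Hence $\sum_k\kappa_k\langle w\rangle_k^2\le C\|w\|_\kappa^2$, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{The two branches}
We now solve $\Phi(w)=0$ for $w_0$. Fix $K=10^4$.

\begin{lemma}\label{branch}
Fix $(w_k)_{k\ne0}$, and suppose that $\delta\ge0$ or $|w|_\kappa^2\ge K|\delta|$. Put $H=(\delta+|w|_\kappa^2)^{1/2}$. The solutions of $\Phi(w)=0$ are $w_0=g_+(w)$ and $w_0=g_-(w)$, where $g_\pm=\pm(1+O(\eta))H$. If $H>0$, then at these solutions
\begin{equation}\label{Dg}
\partial_{w_0}\Phi=2w_0(1+O(\eta)),\qquad Dg_\pm v=\frac1{w_0}\sum_{k\ne0}\kappa_kw_kv_k+O(\eta)|v|_\kappa .
\end{equation}
Moreover $|g_\pm(w)-g_\pm(\tilde w)|\le1.001\,|w-\tilde w|_\kappa$ whenever the hypothesis holds along the segment from $w$ to $\tilde w$.
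\end{lemma}

\begin{proof}
By Lemma \ref{identity}, $\Phi=(1+O(\eta))w_0^2-(1+O(\eta))H^2$, and $\Phi$ is strictly convex in $w_0$. This gives the two roots. At a root $\|w\|_\kappa+|\delta|\le C|w_0|$, so the bound on $D\Psi$ gives \eqref{Dg}.

Since $|w|_\kappa\le(1-1/K)^{-1/2}H$, the Cauchy--Schwarz inequality gives $|Dg_\pm v|\le1.001|v|_\kappa$. On a non-trivial segment $H$ vanishes at most once, and $g_\pm$ is continuous there. So we can integrate this bound.
\end{proof}

By Proposition \ref{crit}(3), there is an absolute constant $\lambda\in(1,\sqrt2)$ with $\sum_{k\ne0}\kappa_k\lambda^{2|k|}\le0.99$. Put $\|v\|_\lambda=\sup_n\lambda^{-|n|}|v_n|$ and $\vartheta=1.001\sqrt{0.99}<1$. Then
\begin{equation}\label{contr}
1.001\,|\sigma^nv|_\kappa\le\vartheta\min\{\|v\|_\infty,\ \lambda^{|n|}\|v\|_\lambda\}.
\end{equation}

\subsection{The coding}

\begin{proposition}\label{coding}
Let $A^*\le A\le4$. For each $s\in\{+,-\}^\Z$ there is a unique bounded solution $z(s)$ of \eqref{E} with $s_n(z_n-\zeta_0)\ge0$ for all $n$. If $s$ and $s'$ agree on $[-N,N]$, then
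\begin{equation}\label{holder}
|z_n(s)-z_n(s')|\le6\lambda^{|n|-N}.
\end{equation}
The map $s\mapsto z(s)$ is injective if $A>A^*$. If $A=A^*$, it identifies exactly two orbits of the shift, both of which code the orbit $\zeta$.
\end{proposition}

\begin{proof}
By \eqref{equiv} and Lemma \ref{branch}, we must solve
\[
z_n=\zeta_0+g_{s_n}(\sigma^nz-\zeta),\qquad n\in\Z .
\]
By \eqref{contr} the right-hand side is a contraction of $\ell^\infty$, so it has a unique fixed point.

Put $v=z(s)-z(s')$. Then $|v_n|\le\vartheta\lambda^{|n|}\|v\|_\lambda$ for $|n|\le N$, and $|v_n|\le6$ for all $n$. This gives \eqref{holder}.

If $z(s)=z(s')$ and $s_n\ne s_n'$, then $H=0$ at the index $n$. This means that $\delta=0$ and $\sigma^nz=\zeta$. Conversely, at $A^*$ the sequence $\zeta$ has exactly two codes, namely $s^*$ completed by either sign at $0$.
\end{proof}

Together with Lemma \ref{large}, this shows that for every $a\ge a^*$ the set $\K$ has no isolated points and periodic points are dense in it. Hence $\Omega_a=\K$, this set is chain recurrent, and it contains no sink or source.

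\section{Hyperbolicity estimates}\label{sec:hyp}

We now prove the assertions of Theorem \ref{main} about $a\ge a^*$, and also Theorem \ref{formula}. Unless stated otherwise, $A^*\le A\le4$.

\subsection{Uniform hyperbolicity}\label{uh}
Let $z=z(s)$, and suppose that we are not in the case where $A=A^*$ and $z$ is a shift of $\zeta$. Put
\[
D_n=\partial_{w_0}\Phi(w^{(n)})\ne0,\qquad (Tv)_n=Dg_{s_n}(w^{(n)})\,\sigma^nv .
\]
Differentiating the definition of $\Phi$ gives
\begin{equation}\label{factor}
(\mathcal WLv)_n=D_n\,(v-Tv)_n
\end{equation}
whenever $\|v\|_\lambda<\infty$. By \eqref{contr}, $T$ has norm at most $\vartheta$ for both $\|\cdot\|_\infty$ and $\|\cdot\|_\lambda$. So $Lv=0$ and $\|v\|_\lambda<\infty$ imply $v=0$.

By (H) and Lemma \ref{large}, $\Omega_a$ is therefore a hyperbolic horseshoe for all $a>a^*$. At $a^*$, no orbit other than $\zeta$ is an orbit of tangency. The orbit $\zeta$ is not periodic, so it carries no invariant probability measure. By Oseledets' theorem, for $a\ge a^*$ no ergodic measure has an exponent in $(-\log\lambda,\log\lambda)$. In particular all periodic orbits are saddles.

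\subsection{The tangency}\label{tan}
Let $A=A^*$. By \eqref{holder}, $\zeta$ converges in forward time to the fixed point with constant code $-$. In backward time it converges to the fixed point with constant code $-\iota$. So it is homoclinic if $b<0$ and heteroclinic if $b>0$.

If $L^*v=0$, then by \eqref{adj} the quantity $\alpha_n\omega_nv_{n+1}-\beta_{n+1}\omega_{n+1}v_n$ is independent of $n$. It is a non-zero linear form on the plane of solutions. Since $\omega$ decays, the form vanishes on every solution that is bounded in one time direction. The stable and unstable directions along $\zeta$ therefore coincide.

Let $u$ be a bounded non-zero solution. For $n\ne0$, identity \eqref{factor} still applies and gives $|u_n|\le\vartheta\|u\|_\infty$. So we may normalize
\begin{equation}\label{u}
u_0=\|u\|_\infty=1 .
\end{equation}

Both invariant curves are thus parametrized by $z_0=\zeta_0+t$, for $t$ small and $A$ near $A^*$. Join the past of the point on the unstable curve to the future of the point on the stable curve. This gives a sequence $z(t,A)$ that satisfies $E_k=0$ for all $k\ne0$. By the stable manifold theorem it is $C^1$ with values in $\ell^\infty$, and $\partial_tz(0,A^*)=u$.

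Up to a non-vanishing factor, $E_0(z(t,A),A)$ is the difference between the values of $z_1$ on the two curves. It also equals $\Phi(z(t,A)-\zeta)$. By Lemma \ref{identity},
\[
E_0\big|_{A=A^*}=\bigl(1-|u|_\kappa^2+O(\eta)\bigr)t^2+o(t^2),\qquad
\frac{d}{dA}E_0\Big|_{t=0,\,A=A^*}=-(1-\theta)+O(\eta).
\]
As $|u|_\kappa^2\le\theta\le0.98$, the tangency is quadratic and unfolds generically. This proves item (2) of Theorem \ref{main}.

\subsection{The H\'enon family}
Let $\omega$ be any sequence as in Theorem \ref{formula} for which the series converges, and put $\kappa_k=|\omega_k|$. Let $E^\circ$ denote \eqref{E} with $\psi=0$. Completing squares gives
\begin{equation}\label{model}
\sum_k\omega_kE^\circ_k(z,A)=(z_0-\zeta^\circ_0)^2-|z-\zeta^\circ|_\kappa^2-\tau(A),
\end{equation}
where
\[
\zeta_k^\circ=-\frac{\alpha\omega_{k-1}+\beta\omega_{k+1}}{2\omega_k},\qquad \tau(A)=A\sum_k\omega_k+\sum_k\omega_k(\zeta^\circ_k)^2 .
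\]

\begin{proof}[Proof of Theorem \ref{formula}]
The expression to be minimized is the value of $a=A/\alpha^2$ at which $\tau$ vanishes. For the sequence $\omega$ of Proposition \ref{crit} we have $\zeta^\circ=\zeta$ and $\tau(A^*)=0$, so the value $a^*$ is attained.

If another sequence gave a smaller value, it would satisfy $\tau(A^*)>0$. Differentiate \eqref{model} at $z=\zeta$ in the direction $u$ of \eqref{u}, and apply the Cauchy--Schwarz inequality. This gives $1=u_0^2\le|u|_\kappa^2\le\sum_{k\ne0}\kappa_k<1$, which is absurd.
\end{proof}

\subsection{Lyapunov exponents}
We return to general families, and $\omega$ is again given by Proposition \ref{crit}.

\begin{proposition}\label{lyap}
For every $\varepsilon_0>0$ the following holds when $\eta$ is small enough. If $\alpha\ge1/2$ and $A^*\le A\le4$, then every periodic orbit has $\chi^u\ge\log2-\varepsilon_0$.
\end{proposition}

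This implies item (3) of Theorem \ref{main}. Indeed, for $\alpha\ge1/2$ the sum $\chi^u+\chi^s$ is an average of $\log|\beta_n/\alpha_n|\le C\eta$, so $\chi^s\le-\log2+\varepsilon_0+C\eta$. Time reversal covers $\alpha<1/2$. By Section \ref{uh} and (P), these bounds pass to all ergodic measures. Lemma \ref{large} covers $A\ge4$.

We shall compare $f_a$ with a H\'enon map. The comparison fails near the tangency, so long excursions to the fixed point are treated separately.

\subsubsection{A formula for the exponent}
Let $z$ have period $N$. On $N$-periodic sequences,
\[
|\det L|=|\det(I-Df^N)|\prod_{n=1}^N\alpha_n .
\]
Take determinants in \eqref{factor}, expand $\log\det(I-T)$ in traces, and let $N$ tend to infinity through multiples of the period. Since the orbit is a saddle, we obtain
\begin{equation}\label{det}
\chi^u=\frac1N\sum_{n=1}^NU_n+c_\omega+O(\eta),\qquad U_n=\log|D_n|-\sum_{j\ge1}\frac{(T^j)_{nn}}j .
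\end{equation}
Here $T$ acts on $\ell^\infty(\Z)$, and $c_\omega=O(1)$ depends only on $\alpha$ and $\omega$. We have $\|T\|\le\vartheta$ and $|T_{n,n+k}|\le C\kappa_k^{1/2}$. So the series in $U_n$ is bounded. Moreover, for each $\varepsilon>0$ there is $J=J(\varepsilon)$ such that the rows of $T$ with indices in $[n-J,n+J]$ determine this series within $\varepsilon$, uniformly continuously in the $\ell^1$ norm.

\subsubsection{The comparison map}
Use this same $\omega$ in \eqref{model}. By \eqref{adj} and \eqref{neigh}, $\|\zeta^\circ-\zeta\|_\infty=O(\eta)$. Evaluating \eqref{model} at $z=\zeta$ gives $\tau(A^*)=O(\eta)$. So there is $A^\circ=A+O(\eta)$ with $\tau(A^\circ)=\delta+\eta>0$.

Let $h$ be the H\'enon map given by $E^\circ(z,A^\circ)=0$. Its branches are $\pm(\delta+\eta+|w|_\kappa^2)^{1/2}$. The proof of Proposition \ref{coding} gives an injective coding $s\mapsto z^\circ(s)$, and comparing the two contractions gives
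\begin{equation}\label{close}
\|z^\circ(s)-z(s)\|_\infty\le C\sqrt\eta .
\end{equation}
Thus $h$ has entropy $\log 2$, and (BS) applies. Formula \eqref{det} holds for $h$ with the same $c_\omega$.

The fixed point of $h$ with constant code $-$ is negative, so its unstable multiplier $\Lambda$ is positive. By (BS), $\Lambda>4$. Also $\Lambda\le C$.

\subsubsection{The loss at a fold}
A \emph{run} of a code is a maximal block of minus signs. If $s_{n+1}=+$ and a run starts at $n+2$, let $m(n)$ be its length. Otherwise put $m(n)=0$.

\begin{lemma}\label{loss}
For periodic codes, $\log|D_n|\ge-\frac12m(n)(\log\Lambda+C\eta)-C$.
\end{lemma}

\begin{proof}
We have $s_{n+k}\ne s^*_k$ for $k=1$ or for $k=m(n)+2$. For that $k$, $|w^{(n)}_k|\ge c_1$. So Lemma \ref{branch} gives $|D_n|\ge c\,\kappa_{m(n)+2}^{1/2}$, and it remains to bound $\kappa_m$ from below.

Let $q\le-1$ be the negative root of $q^2+(\alpha+\beta)q=A^*$. By \eqref{holder}, $\zeta_k=q+O(\eta+\lambda^{-k})$ for $k\ge1$. On the right side, therefore,
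\[
\rho_k=\frac{\alpha}{2|q|-\beta\rho_{k+1}}+O(\eta+\lambda^{-k}).
\]
The map $\rho\mapsto\alpha/(2|q|-\beta\rho)$ is a uniform contraction of $[0,1/2]$. Its fixed point is $1/\Lambda^*$, where $\Lambda^*$ is the unstable multiplier of $q$ for the H\'enon map at $A^*$. Hence $\rho_k=1/\Lambda^*+O(\eta+\lambda^{-k})$.

This multiplier increases with the parameter, so $\Lambda^*\le\Lambda+C\eta$. We conclude that $\log\kappa_m\ge-m(\log\Lambda+C\eta)-C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lyap}]
Take any sequence of families with $\eta\to0$, each with a periodic code $s$ of some period $N$. Fix $\varepsilon>0$. It suffices to show that $\chi^u\ge\log2-C\varepsilon$ along a subsequence.

Pass to a subsequence along which, for every $m$, the proportion of indices lying in runs of length exactly $m$ converges. The limits add up to at most $1$. So there are arbitrarily large $M\ge J(\varepsilon)$ such that, eventually, each period contains at most $2\varepsilon N/M$ runs of length at least $M$. Call these runs \emph{long}, and let $N'$ be their total length per period.

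Delete the long runs from $s$. This leaves a code $\tilde s$ of period $N-N'$. (If $s$ is constantly $-$, take $N'=N$.) Call an index \emph{exceptional} if it lies within $C_1M$ of an end of a long run, where $C_1$ is a large absolute constant. There are at most $C\varepsilon N$ exceptional indices per period.

Let $n$ be non-exceptional. On $[n-C_1M,n+C_1M]$ the code $s$ agrees with the corresponding part of $\tilde s$, or with the constant code $-$. For $|n'-n|\le J$ we have $m(n')<M$, so $|D_{n'}|\ge e^{-CM}$ by Lemma \ref{loss}. Now compare $\log|D_{n'}|$ and row $n'$ of $T$ with the corresponding quantities for $h$. By \eqref{Dg}, \eqref{holder} and \eqref{close}, they differ by at most
\[
Ce^{CM}\bigl(\lambda^{J-C_1M}+\sqrt\eta\bigr).
\]
This is as small as we wish if $C_1$ is large enough, $M$ is large, and then $\eta$ is small. So $U_n$ is within $C\varepsilon$ of the corresponding term for $z^\circ(\tilde s)$, or for the fixed point of $h$.

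At the exceptional indices, the terms for $h$ are bounded above by $C$, and for $f_a$ we use Lemma \ref{loss}. The sum of $m(n)$ over these indices is at most $N'+C\varepsilon N$. Indeed, the long runs contribute $N'$, while the short runs involved are disjoint and lie within $CM$ of an end of a long run.

Adding up and using \eqref{det} and (BS), we obtain
\[
N\chi^u\ge(N-N')\log2+N'\log\Lambda-\tfrac12N'\log\Lambda-C\varepsilon N\ge N(\log2-C\varepsilon).\qedhere
\]
\end{proof}

\section{Parameters below $a^*$}\label{sec:below}

It remains to show that $\Omega_a$ is not a hyperbolic horseshoe for $a<a^*$. We count periodic points, first near $a^*$ and then far from it. By time reversal we assume $\alpha\ge1/2$.

\subsection{Near the tangency}

\begin{proposition}\label{near}
There is an absolute constant $c_0>0$ such that, if $A^*-c_0<A<A^*$, then $f_a^N$ has at most $2^N-2$ fixed points for some $N$.
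\end{proposition}

\begin{proof}
We first choose a large absolute integer $J$, and then take $|\delta|$ small depending on $J$. Put $\gamma=K|\delta|/c_1^2$. Let $n_+$ and $n_-$ be the least positive integers with $\kappa_{n_+}\le\gamma$ and $\kappa_{-n_-}\le\gamma$. Then $n_\pm=O(\log(1/|\delta|))$, and $n_+\to\infty$ as $\delta\to0$. Set
\[
N=\ell+2J+1,\qquad \ell=\begin{cases}\max\{n_+,n_-\}&\text{if }\iota=1,\\ n_++n_-&\text{if }\iota=-1.\end{cases}
\]
All codes and sequences below are $N$-periodic, except $s^*$, $\zeta$ and differences with $\zeta$. For a code $s$, let $Z_s$ be the convex set of sequences with $s_n(z_n-\zeta_0)\ge0$ for all $n$. If $k\neq0$ and $s_{n+k}\ne s_k^*$, then
\begin{equation}\label{low}
|w^{(n)}|_\kappa^2\ge c_1^2\kappa_k\quad\text{on }Z_s .
\end{equation}
Call $n$ \emph{deep} if $s_{n+k}=s_k^*$ for all $k\ne0$ with $-n_-<k<n_+$.

If $s$ has no deep index, then $|w^{(n)}|_\kappa^2\ge K|\delta|$ on $Z_s$ for all $n$. By Lemma \ref{branch} and \eqref{contr}, $Z_s$ then contains at most one solution. We show that the other codes come in pairs with at most two solutions per pair, and that one pair has none.

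\subsubsection*{There is only one deep index}
Suppose that $0$ is deep and $n\not\equiv0\pmod N$. We claim that $s_{n+k}\ne s^*_k$ for some $1\le k\le2J+7$.

Otherwise distinct runs start at $2$ and at $n+2$, each of length at least $2J+6$. If $\iota=1$, the longest run has length at least $\ell-2$. If $\iota=-1$, the first of the two runs has length at least $n_+-2$, and there are at least $n_--2$ plus signs. In both cases one period would contain more than $N$ symbols. This proves the claim.

So $0$ is the only deep index modulo $N$. It remains deep when the sign $s_0$ is changed, and this pairs $s$ with another code $s'$. On the convex set $Z=Z_s\cup Z_{s'}$, \eqref{low} gives $|w^{(n)}|^2_\kappa\ge c_J>0$ for all $n\not\equiv0$.

\subsubsection*{Each pair has at most two solutions}
For $t\in\R$, contraction gives a unique $z(t)\in Z$ with $z_0=\zeta_0+t$ and $\Phi(w^{(n)})=0$ for all $n\not\equiv0$. By the implicit function theorem it is $C^2$ in $t$. Differentiating once and twice, and using \eqref{Dg} and \eqref{contr}, we get $\|\dot z\|_\infty\le1$ and $\|\ddot z\|_\infty\le C_J$. Put
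\[
F(t)=\Phi(z(t)-\zeta),\qquad Q(t)=|z(t)-\zeta|_\kappa^2 .
\]
The solutions in $Z$ correspond to the zeros of $F$. The function $\sqrt Q$ is $\sqrt\theta$-Lipschitz, and Lemma \ref{identity} gives
\begin{align}
F&=(1+O(\eta))(t^2+|\delta|)-(1+O(\eta))Q,\label{F}\\
|F'-2t|&\le2\sqrt{\theta Q}+C\eta(|t|+\sqrt Q+|\delta|),\notag\\
F''&\ge2(1-\theta)-C\eta-C_J(|t|+\sqrt Q+|\delta|).\notag
\end{align}
At a zero with $t^2\ge K|\delta|$, the derivative $F'$ is non-zero and has the sign of $t$. If all zeros are of this kind, there is at most one on each side of $0$.

Otherwise some zero has $t^2<K|\delta|$, and \eqref{F} gives $Q(0)\le C|\delta|$. By \eqref{F} again, all zeros then lie in an interval $|t|\le C|\delta|^{1/2}$. On that interval $F$ is strictly convex, so again there are at most two zeros.

\subsubsection*{One pair has no solution}
By the choice of $N$, there is a code with $s_k=s_k^*$ for all $k\neq0$ in the window $I=[-n_--J,\,n_++J]$. For this code put $w=z(0)-\zeta$ and $Q=Q(0)$. Note that $w_0=0$, and that $\|w\|_\infty\le C$ by contraction. We need two estimates on $w$.

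First, replacing $A$ by $A^*$ changes $\Phi$ by $O(|\delta|)$. So for $k\in I\setminus\{0\}$, the sequence $z(0)$ satisfies the same branch equation as $\zeta$, up to an error $C_J|\delta|$. Hence $|w_k|\le1.001|\sigma^kw|_\kappa+C_J|\delta|$ for these $k$. Applying \eqref{contr}, with the weight centred at any given index, we get
\begin{equation}\label{coarse}
|w_k|\le C\lambda^{-\operatorname{dist}(k,\Z\setminus I)}+C_J|\delta|\qquad(k\in\Z).
\end{equation}

Second, $\mathcal WE(z(0),A)$ takes only the values $0$ and $F(0)$. So $\|E(z(0),A)\|_\infty\le C(Q+|\delta|)$. With \eqref{taylor} this gives $\sum_k\kappa_k|(L^*w)_k|\le C(Q+|\delta|)$. By \eqref{adj}, for $j\ge1$,
\[
\sum_{k\ge j}\omega_k(L^*w)_k=\beta_j\omega_jw_{j-1}-\alpha_{j-1}\omega_{j-1}w_j ,
\]
and there is a symmetric formula on the left side. Using $\rho_j\le Cp$, we find on each side that $x_j=\kappa_{\pm j}|w_{\pm j}|$ satisfies
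\[
x_j\le(1+C\eta)\frac{r\rho_j^2}{p}\,x_{j-1}+C(Q+|\delta|),\qquad x_0=0 .
\]
Proposition \ref{crit}(3) now gives
\begin{equation}\label{fine}
\kappa_k|w_k|\le C(Q+|\delta|)\qquad(k\in\Z),
\end{equation}
with $C$ independent of $J$.

We estimate $Q=\sum\kappa_kw_k^2$ as follows. For $-n_-\le k\le n_+$ we multiply \eqref{fine} by \eqref{coarse}. For the other indices we use \eqref{coarse}, the bound $\kappa_{\pm(n_\pm+i)}\le2^{-i}\gamma$, and $\lambda^2<2$. The result is
\[
Q\le C\bigl(\lambda^{-J}+o(1)\bigr)(Q+|\delta|)\qquad\text{as }\delta\to0 .
\]
So $Q(0)/|\delta|$ is as small as we wish when $J$ is large and $|\delta|$ is small. Since $\sqrt{Q(t)}\le\sqrt{Q(0)}+\sqrt\theta\,|t|$ and $\theta\le0.98$, formula \eqref{F} gives $F(t)>0$ for all $t$. This pair has no solution.
\end{proof}

\subsection{Far from the tangency}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
If $a=0$, then $f_a$ or its inverse has Lipschitz constant at most $1+O(\eta)$. Every compact invariant set then has entropy $O(\eta)$. If $A<-1$, then \eqref{X} shows that there is no fixed point. In neither case is $\Omega_a$ a horseshoe.

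Suppose that item (1) fails for every $\eta_0$. By Proposition \ref{near}, there are families of size $\eta_j\to0$ and non-zero parameters $A_j\in[-1,A_j^*-c_0]$ at which the non-wandering set is a hyperbolic horseshoe. For every $N$, equation \eqref{E} then has exactly $2^N$ solutions of period $N$, and all of them are saddles.

Pass to a subsequence along which the coefficients converge to $(\alpha,\beta)$, and $A_j\to A$, $A^*_j\to A^*_\infty$. The case $\beta=0$ is allowed. The limiting recursion is
\begin{equation}\label{lim}
z_n^2+\alpha z_{n+1}+\beta z_{n-1}=A .
\end{equation}

Take coordinatewise limits of $\zeta$ and of the vector $u$ in \eqref{u}. At the parameter $A^*_\infty$ this gives a bounded solution of the limiting recursion, together with a bounded non-zero solution of its linearization. If $\beta\ne0$, Section \ref{uh} applied to the H\'enon family shows that $A^*_\infty$ is at most the tangency parameter of that family. That parameter is not hyperbolic, so by (AI) it is at most $\alpha^2a_{\rm tgc}$. If $\beta=0$, then $A^*_\infty\le2$, because $z\mapsto A-z^2$ is expanding on its bounded orbits for $A>2$.

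Since $A<A^*_\infty$, recursion \eqref{lim} has a non-real periodic solution. For $\beta\neq0$ this is (AI). For $\beta=0$ it holds because the Julia set of $A-z^2$ is not contained in $\R$ when $A<2$. Let $N$ be an even period of this solution. By B\'ezout's theorem, \eqref{lim} has $2^N$ complex solutions of period $N$, counted with multiplicity. The real ones therefore have total multiplicity less than $2^N$.

By Lemma \ref{normal}, the perturbed equations converge to \eqref{lim} in $C^1$ on $[-3,3]^N$. For large $j$, all their solutions thus lie near real solutions of \eqref{lim}. Let $\hat z$ be one of the latter. If $\hat z$ is non-degenerate, exactly one perturbed solution lies near it.

If $\hat z$ is degenerate, its multipliers are $1$ and $(\beta/\alpha)^N\ge0$. For the nearby saddles, $Df^N$ then has positive trace and positive determinant. So both multipliers are positive and $\det(I-Df^N)<0$. Hence $\det L$ has the same sign at all of these saddles, and their number is the modulus of the local degree of \eqref{lim} at $\hat z$. This is at most the complex multiplicity of $\hat z$, as one sees by counting the preimages of a small real regular value.

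There are therefore fewer than $2^N$ solutions of period $N$, a contradiction. This proves item (1), and with it the theorem.
\end{proof}

\end{document}
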